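\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}

\title[Vanishing theorems and the logarithm of the rank]
{Vanishing theorems for vector bundles with logarithmic dependence on the rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a vanishing theorem for Hermitian holomorphic vector bundles in which
the rank $r$ enters only through $\log r$. For bundles on an $n$-fold with
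curvature bounded in the sense of Griffiths, it lowers the twist that kills the
middle cohomology from order $\min(r,n)$ to order $\sqrt{n\log r}$. It follows
that a twist linear in the dimension is needed exactly when the rank is
exponential in the dimension. As a consequence we get lower bounds for the ranks
of bundles with intermediate cohomology on Fano manifolds.
\end{abstract}

\maketitle

\section*{Introduction}

The curvature of a Hermitian holomorphic vector bundle can be compared with a
K\"ahler form in two ways. One may test it on decomposable tensors, following
Griffiths \cite{Gr}, or on all tensors, following Nakano. Bounds of the first
kind are the ones that geometry usually supplies, while the vanishing theorem of
Nakano requires the second kind. The difference is made up by twisting with a
positive line bundle, and it is natural to ask how large the twist has to be.

Here is a precise form of the question. Let $X$ be a compact complex manifold of
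dimension $n$ with a positive Hermitian line bundle $L$. Let $E$ be a Hermitian
holomorphic bundle of rank at most $r$ whose curvature lies between $0$ and the
curvature of $L$ in the sense of Griffiths. Denote by $t(n,r)$ the least integer
$t\ge 0$ such that, for all these data,
$$
H^q(X,K_X\otimes E\otimes L^{s})=0
\qquad\text{for all } s\ge t \text{ and } q\ge n/2 .
$$

The classical results give bounds that are linear either in the rank or in the
dimension. By Demailly and Skoda \cite{DS}, the bundle $E\otimes\det E$ is Nakano
semipositive, so a twist of order $r$ is enough. The curvature term on
$(n,q)$-forms involves only tensors of rank at most $\min(r,n-q+1)$
\cite[VII, \S7]{De}, so a twist of order $n$ is enough too. The theorem of
Le Potier \cite{LP} needs only an ample twist, but it applies in degrees
$q\ge r$, and so it says nothing when $r>n$. For bundles of rank $n$, $n^2$ or
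$e^{\sqrt n}$, the best bound that we know from the literature is $t(n,r)=O(n)$.

In this paper we show that
$$
t(n,r)\le\bigl\lceil\sqrt{(n+1)\log 4r}\,\bigr\rceil ,
$$
and that $t(n,r)=o(n)$ if and only if $\log r=o(n)$ (Corollary \ref{threshold}).
Thus we determine the ranks for which the linear twist is really needed. The
bound is deduced from a vanishing theorem for all groups
$H^q(X,\Omega^p_X\otimes E)$ in terms of a quadratic norm of the curvature
(Theorem \ref{main}). For $p=n$ its numerical factor is optimal up to a constant,
both for line bundles and for bundles of rank $\binom{n}{n/2}$. We then show that
a bundle with middle cohomology on a Fano manifold has either large curvature or
exponentially large rank (Theorem \ref{fano}). On $\PP^n$ this gives an
exponential lower bound in the rank problem of Horrocks \cite[Problem 24]{Ha} for
bundles whose curvature is comparable to that of $\Omega^q$ (Corollary
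\ref{horrocks}).

Our results fall short in two respects. We do not find the exact order of
$t(n,r)$ for subexponential $r$. We also do not solve the problem of Horrocks,
which has no hypothesis on curvature.

The proof separates the curvature from the differential form by the
Cauchy--Schwarz inequality. This is a standard step in the Bochner technique (see,
for example, \cite{PW}), but we carry it out with weights taken from the Schmidt
decomposition of the form. What remains is an inequality for operators of small
rank on the exterior algebra. It is a fermionic analogue of the Faber--Krahn
inequality for the Hamming cube due to Friedman and Tillich \cite{FT}. In rank one,
estimates of the same kind are known as bounds on the commutation index of Majorana
operators \cite{HO, Li, ACKK} and as Hilbert--Schmidt bounds for fermionic reduced
density matrices \cite{Ch, Vi}. We prove the version that we need directly, using
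the operators $\gamma_a\otimes\gamma_a$ on two copies of the exterior algebra,
which are familiar from the work of Bravyi \cite{Br}.

\section{Curvature and the exterior algebra}

All logarithms are natural. Hermitian products $(\cdot,\cdot)$ are linear in the
first argument, and $\|\cdot\|$ denotes the norm of a vector or the operator norm.

Let $\Lambda=\bigoplus_{q}\Lambda^q$ be the exterior algebra of $\CC^n$ with its
standard Hermitian product. Denote by $\eps_j$ the exterior multiplication by the
$j$-th basis vector and by $\iota_j$ its adjoint. These operators satisfy
\begin{equation}\label{car}
\eps_j\eps_k+\eps_k\eps_j=0,\qquad
\iota_j\iota_k+\iota_k\iota_j=0,\qquad
\iota_k\eps_j+\eps_j\iota_k=\delta_{jk},
\end{equation}
and $\sum_j\eps_j\iota_j$ acts on $\Lambda^q$ as multiplication by $q$.

\begin{definition}
A {\sf curvature tensor} on a finite-dimensional Hermitian space $H$ is a family
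$\Theta=(\Theta_{jk})_{1\le j,k\le n}$ of endomorphisms of $H$ such that
$\Theta_{jk}^*=\Theta_{kj}$. For $\xi\in\CC^n$ we put
$\Theta(\xi)=\sum_{j,k}\xi_j\bar\xi_k\Theta_{jk}$. The {\sf norm} of $\Theta$ is
$$
|\Theta|=\Bigl\|\sum_{j,k}\Theta_{jk}\Theta_{kj}\Bigr\|^{1/2}.
$$
\end{definition}

The norm is unchanged by unitary changes of basis in $\CC^n$. It is also unchanged
when $\Theta$ is replaced by the dual tensor $(-{}^{t}\Theta_{jk})$ on $H^*$. Note
that it is an operator norm on $H$, so no trace over $H$ is taken.

\begin{lemma}\label{griff}
If $\|\Theta(\xi)\|\le\kappa$ for all unit vectors $\xi$, then
$|\Theta|^2\le n(n+1)\kappa^2$.
\end{lemma}

\begin{proof}
The mean of $\xi_j\bar\xi_k\xi_l\bar\xi_m$ over the unit sphere is
$(\delta_{jk}\delta_{lm}+\delta_{jm}\delta_{lk})/n(n+1)$. Hence the mean of
$\Theta(\xi)^2$ is
$$
\frac{1}{n(n+1)}\Bigl(\bigl(\textstyle\sum_j\Theta_{jj}\bigr)^2
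+\sum_{j,k}\Theta_{jk}\Theta_{kj}\Bigr).
$$
This operator is at most $\kappa^2$, and both terms in the parentheses are
positive semidefinite.
\end{proof}

A curvature tensor defines two self-adjoint operators on $\Lambda\otimes H$ that
preserve the degree:
$$
A(\Theta)=\sum_{j,k}\eps_k\iota_j\otimes\Theta_{jk},\qquad
B(\Theta)=\sum_{j,k}\iota_k\eps_j\otimes\Theta_{jk}.
$$
The operator $B(\Theta)$ vanishes on $\Lambda^n\otimes H$.

Now let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$, and let $E$
be a Hermitian holomorphic vector bundle on it. At a point $x$ choose coordinates
in which $\omega_x=i\sum dz_j\wedge d\bar z_j$, and write the Chern curvature form
as
$$
\Theta_E=i\sum_{j,k}\Theta_{jk}\,dz_j\wedge d\bar z_k .
$$
Then $(\Theta_{jk})$ is a curvature tensor on the fibre $E_x$, and we use the same
symbol for the form and the tensor. We write $a\omega\le\Theta_E\le b\omega$ if
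$a\le\Theta(\xi)\le b$ for all points $x$ and all unit vectors $\xi$. This is the
comparison in the sense of Griffiths.

The only analytic fact that we use is the following form of the
Bochner--Kodaira--Nakano theorem \cite[VII, \S2 and formula (7.1)]{De}.

\begin{proposition}\label{bkn}
Identify the space of $E$-valued $(p,q)$-forms at a point $x$ with
$\Lambda^p\otimes\Lambda^q\otimes E_x$. Let $A(\Theta_E)$ act on the second and
third factors, and let $B(\Theta_E)$ act on the first and third factors. If
$A(\Theta_E)-B(\Theta_E)$ is positive definite at every point of $X$, then
$H^q(X,\Omega^p_X\otimes E)=0$.
\end{proposition}

In \cite{De} the operator $-B(\Theta)$ appears as the sum of two terms,
$\sum\eps_j\iota_k\otimes\Theta_{jk}$ and $-\sum\Theta_{jj}$. The two expressions
agree by \eqref{car}.

\begin{example}\label{proj}
Let $\omega$ be the curvature form of the Fubini--Study metric of $\cO(1)$ on
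$\PP^n$, and let $Q=T_{\PP^n}(-1)$ be the universal quotient bundle with the
quotient metric. In a suitable frame the curvature tensor of $Q$ consists of the
matrix units. So the curvature tensor of $\Lambda^pQ$ is
$\Theta_{jk}=\eps_j\iota_k$, acting on $\Lambda^p$. For a unit vector $\xi$ the
operator $\Theta(\xi)$ is an orthogonal projection, and therefore
$$
0\le\Theta_{\Lambda^pQ}\le\omega .
$$
We have $\sum_j\Theta_{jj}=p$ and $\sum_{j,k}\Theta_{jk}\Theta_{kj}=p(n-p+1)$.
Since $\Lambda^pT_{\PP^n}=\Lambda^pQ\otimes\cO(p)$, it follows that
\begin{equation}\label{sigmap}
\Theta_{\Lambda^pT_{\PP^n}}=\frac{p(n+1)}{n}\,\omega\otimes\id+\Theta^0,
\qquad
|\Theta^0|^2=\sigma_p^2:=\frac{p(n-p)(n+1)}{n}.
\end{equation}
Finally, Serre duality gives
\begin{equation}\label{nonvan}
H^{n-p}\bigl(\PP^n,K_{\PP^n}\otimes\Lambda^pQ\otimes\cO(p)\bigr)
\cong H^p(\PP^n,\Omega^p)^*\ne0 .
\end{equation}
\end{example}

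\section{The vanishing theorem}

Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$, and let $E$ be a
Hermitian holomorphic vector bundle of rank $r$ on $X$. Choose any continuous real
$(1,1)$-form $\alpha$ and write
$$
\Theta_E=\alpha\otimes\id+\Theta^0 .
$$
Denote by $\alpha_1\le\dots\le\alpha_n$ the eigenvalues of $\alpha$ with respect
to $\omega$. Our main result is the following.

\begin{theorem}\label{main}
Suppose that at every point of $X$
$$
\alpha_1+\dots+\alpha_q-\alpha_{p+1}-\dots-\alpha_n
>2\,|\Theta^0|\,\sqrt{n\log 4r}.
$$
Then $H^q(X,\Omega^p_X\otimes E)=0$. For $p=n$ the factor $2$ can be omitted.
\end{theorem}

The theorem follows from a statement of linear algebra.

\begin{proposition}\label{bound}
Let $\Theta$ be a curvature tensor on a Hermitian space $H$ of dimension $r$. Then
$$
\|A(\Theta)\|\le|\Theta|\sqrt{n\log 4r}
\qquad\text{and}\qquad
\|B(\Theta)\|\le|\Theta|\sqrt{n\log 4r}.
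$$
\end{proposition}

We prove it with the help of two lemmas. Introduce the $2n$ operators
$$
\gamma_j=\eps_j+\iota_j,\qquad \gamma_{n+j}=i(\eps_j-\iota_j),
\qquad 1\le j\le n .
$$
By \eqref{car} they are self-adjoint, they anticommute pairwise, and their squares
are equal to $1$. For a subset $I=\{a_1<\dots<a_k\}$ of $\{1,\dots,2n\}$ put
$\gamma_I=\gamma_{a_1}\cdots\gamma_{a_k}$.

\begin{lemma}\label{gen}
Let $\varphi,\chi\in\Lambda^q$ be unit vectors. Then for every real number $z$
$$
\sum_{I}z^{|I|}\,|(\gamma_I\varphi,\chi)|^2\le(1+z^2)^n .
$$
\end{lemma}

\begin{proof}
We claim that for each $I$
\begin{equation}\label{term}
z^{|I|}|(\gamma_I\varphi,\chi)|^2
=(iz)^{|I|}\bigl((\gamma_I\otimes\gamma_I)(\varphi\otimes\chi),\,
\chi\otimes\varphi\bigr),
\end{equation}
where $\otimes$ is the ordinary, ungraded tensor product. If $|I|$ is odd, then
$\gamma_I$ changes the parity of the degree, and both sides are zero. If $|I|=2m$,
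then $\gamma_I^*=(-1)^m\gamma_I$, and hence
$$
|(\gamma_I\varphi,\chi)|^2=(\gamma_I\varphi,\chi)(\gamma_I^*\chi,\varphi)
=(-1)^m(\gamma_I\varphi,\chi)(\gamma_I\chi,\varphi).
$$
This proves \eqref{term}.

Summing over $I$, we find that the sum in the lemma equals
$$
\bigl(R(\varphi\otimes\chi),\chi\otimes\varphi\bigr),
\qquad\text{where}\quad
R=\prod_{a=1}^{2n}\bigl(1+iz\,\gamma_a\otimes\gamma_a\bigr).
$$
Each $\gamma_a\otimes\gamma_a$ is a self-adjoint involution. So each of the $2n$
factors of $R$ is $\sqrt{1+z^2}$ times a unitary operator, and
$\|R\|=(1+z^2)^n$.
\end{proof}

\begin{lemma}\label{lowrank}
Let $Z$ be a positive semidefinite operator on $\Lambda$ with image in
$\Lambda^q$. Suppose that $Z$ has rank at most $r$ and that $\tr Z^2=1$. Put
$$
a(Z)=\sum_{j,k}\tr\bigl(Z\,\eps_k\iota_j\,Z\,\eps_j\iota_k\bigr),\qquad
b(Z)=\sum_{j,k}\tr\bigl(Z\,\iota_k\eps_j\,Z\,\iota_j\eps_k\bigr).
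$$
Then $a(Z)\le n\log 4r$ and $b(Z)\le n\log 4r$.
\end{lemma}

\begin{proof}
Give $\End\Lambda$ the Hermitian product $\langle Y,Y'\rangle=\tr(YY'^*)$. The
maps $S_a\colon Y\mapsto\gamma_aY\gamma_a$ are self-adjoint involutions of this
space, and they commute with each other. Put $S=\sum_aS_a$.

First, we estimate the exponential moments of $S$ at the unit vector $Z$. Write
$Z=\sum_s z_sP_s$, where $z_s>0$ and the $P_s$ are the projections onto at most
$r$ orthonormal vectors $\varphi_s\in\Lambda^q$. Then $\sum z_s^2=1$, and so
$(\sum z_s)^2\le r$. For every operator $T$ on $\Lambda$ we have
\begin{equation}\label{trace}
\tr(ZTZT^*)=\sum_{s,s'}z_sz_{s'}\,|(T\varphi_s,\varphi_{s'})|^2 .
\end{equation}
For real $\tau$ and $z=\tanh\tau$,
$$
e^{\tau S}Z=(\cosh\tau)^{2n}\prod_a(1+zS_a)\,Z
=(\cosh\tau)^{2n}\sum_Iz^{|I|}\gamma_IZ\gamma_I^* .
$$
Therefore \eqref{trace} and Lemma \ref{gen} give
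\begin{equation}\label{mgf}
\langle e^{\tau S}Z,Z\rangle
\le r(\cosh\tau)^{2n}(1+z^2)^n=r(\cosh2\tau)^n\le r\,e^{2n\tau^2}.
\end{equation}

Second, we pass to the second moment $M^2=\langle SZ,SZ\rangle$, where $M\ge0$.
The function $y\mapsto\cosh(\tau\sqrt y)$ is convex for $y\ge0$, because its
Taylor coefficients are nonnegative. Apply Jensen's inequality to the spectral
measure of $S$ at $Z$, and use \eqref{mgf} for $\tau$ and $-\tau$. We obtain
$$
\tfrac12e^{\tau M}\le\cosh(\tau M)\le\langle\cosh(\tau S)Z,Z\rangle
\le r\,e^{2n\tau^2}.
$$
Taking $\tau=\sqrt{(\log 2r)/2n}$, we get
\begin{equation}\label{second}
M^2\le 8n\log 2r .
\end{equation}

Third, we express $M$ through $a(Z)$ and $b(Z)$. From the definition of the
operators $\gamma_a$,
$$
SZ=2(D+U),\qquad D=\sum_j\iota_jZ\eps_j,\qquad U=\sum_j\eps_jZ\iota_j .
$$
The operators $D$ and $U$ are self-adjoint, with images in $\Lambda^{q-1}$ and
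$\Lambda^{q+1}$ respectively, so they are orthogonal in $\End\Lambda$. By
cyclicity of the trace, $\tr D^2=a(Z)$ and $\tr U^2=b(Z)$. Thus \eqref{second}
says that
$$
a(Z)+b(Z)\le 2n\log 2r .
$$
On the other hand, substituting $\iota_k\eps_j=\delta_{jk}-\eps_j\iota_k$ into
the definition of $b(Z)$ gives $b(Z)=a(Z)+n-2q$. Hence $|a(Z)-b(Z)|\le n$, and
each of the two numbers is at most $n\log2r+n/2\le n\log4r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bound}]
The operator $A(\Theta)$ is self-adjoint and preserves the degree. So it is enough
to bound $|(A(\Theta)u,u)|$ for a unit vector $u\in\Lambda^q\otimes H$. Take a
Schmidt decomposition
$$
u=\sum_s z_s\,\varphi_s\otimes e_s,\qquad z_s>0,\qquad\sum_sz_s^2=1,
$$
with orthonormal vectors $\varphi_s\in\Lambda^q$ and orthonormal vectors
$e_s\in H$. It has at most $r$ terms. Let $P_s$ be the projection onto
$\varphi_s$, and put $Z=\sum_sz_sP_s$. This operator satisfies the assumptions of
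Lemma \ref{lowrank}. We have
$$
(A(\Theta)u,u)=\sum_{j,k}\sum_{s,s'}z_sz_{s'}\,
(\eps_k\iota_j\varphi_s,\varphi_{s'})\,(\Theta_{jk}e_s,e_{s'}).
$$
The Cauchy--Schwarz inequality with weights $z_sz_{s'}$, together with
\eqref{trace}, gives
$$
|(A(\Theta)u,u)|^2\le a(Z)\cdot
\sum_{j,k}\sum_{s,s'}z_sz_{s'}\,|(\Theta_{jk}e_s,e_{s'})|^2 .
$$
Since $2z_sz_{s'}\le z_s^2+z_{s'}^2$, Bessel's inequality bounds the last sum by
$$
\frac12\sum_sz_s^2\sum_{j,k}
\bigl(\|\Theta_{jk}e_s\|^2+\|\Theta_{jk}^*e_s\|^2\bigr)
=\sum_sz_s^2\Bigl(\sum_{j,k}\Theta_{jk}\Theta_{kj}\,e_s,\,e_s\Bigr)
\le|\Theta|^2 .
$$
By Lemma \ref{lowrank}, $a(Z)\le n\log4r$. This proves the estimate for
$A(\Theta)$. The proof for $B(\Theta)$ is the same, with $\iota_k\eps_j$ in place
of $\eps_k\iota_j$ and $b(Z)$ in place of $a(Z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
At a given point choose coordinates that diagonalize $\alpha$. On the forms
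$dz_J\wedge d\bar z_K\otimes e$ the operator
$A(\alpha\otimes\id)-B(\alpha\otimes\id)$ acts as multiplication by
$$
\sum_{j\in K}\alpha_j-\sum_{j\notin J}\alpha_j
\ \ge\ \alpha_1+\dots+\alpha_q-\alpha_{p+1}-\dots-\alpha_n .
$$
Tensoring an operator with an identity does not change its norm. So by
Proposition \ref{bound} each of $A(\Theta^0)$ and $B(\Theta^0)$ has norm at most
$|\Theta^0|\sqrt{n\log4r}$ on $\Lambda^p\otimes\Lambda^q\otimes E_x$. For $p=n$
the second operator is zero. Thus $A(\Theta_E)-B(\Theta_E)$ is positive definite,
and Proposition \ref{bkn} applies.
\end{proof}

Taking $\alpha=c\,\omega$ and using Lemma \ref{griff}, we get a statement for
bounds in the sense of Griffiths.

\begin{corollary}\label{pinched}
Suppose that $(c-\kappa)\omega\le\Theta_E\le(c+\kappa)\omega$ for real constants
$c$ and $\kappa\ge0$. Then
\begin{itemize}
\item[1)] $H^q(X,K_X\otimes E)=0$ if $cq>\kappa\,n\sqrt{(n+1)\log4r}$;
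\item[2)] $H^q(X,\Omega_X^p\otimes E)=0$ if
$c(p+q-n)>2\kappa\,n\sqrt{(n+1)\log4r}$.
\end{itemize}
\end{corollary}

We can now answer the question about the number $t(n,r)$ defined in the
introduction.

\begin{corollary}\label{threshold}
For all $n,r\ge1$ we have
$$
\max\Bigl\{p\ \Big|\ 0\le p\le n/2,\ \tbinom np\le r\Bigr\}
\ <\ t(n,r)\ \le\ \bigl\lceil\sqrt{(n+1)\log4r}\,\bigr\rceil .
$$
In particular, for a sequence of ranks $r_n$ one has $t(n,r_n)=o(n)$ if and only
if $\log r_n=o(n)$.
\end{corollary}

\begin{proof}
Take the curvature form of $L$ as $\omega$. The bundle $E\otimes L^s$ satisfies
the assumption of Corollary \ref{pinched} with $c=s+\frac12$ and
$\kappa=\frac12$. If $q\ge n/2$ and $s\ge\sqrt{(n+1)\log4r}$, then the inequality
in part 1) holds. This gives the upper bound.

The lower bound follows from Example \ref{proj}. The bundle $\Lambda^pQ$ has rank
$\binom np$ and curvature between $0$ and $\omega$. By \eqref{nonvan}, the twist
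by $\cO(p)$ does not kill its cohomology in degree $n-p\ge n/2$.

If $\log r_n=o(n)$, then $t(n,r_n)=o(n)$ by the upper bound. Conversely, suppose
that $\log r_n\ge\delta n$ for some $\delta>0$ and infinitely many $n$. Choose
$0<\eta\le\frac12$ with $\eta\log(e/\eta)\le\delta$. For these $n$ and
$p=\lfloor\eta n\rfloor$ we have $\binom np\le(e/\eta)^{\eta n}\le r_n$, and so
$t(n,r_n)>\lfloor\eta n\rfloor$.
\end{proof}

\begin{remark}\label{sharp}
The factor $\sqrt{n\log4r}$ in the case $p=n$ of Theorem \ref{main} cannot be
improved by much. Take $E=\Lambda^mT_{\PP^n}$ with $1\le m\le n/2$, take $q=n-m$,
and use the decomposition \eqref{sigmap}. Then
$\alpha_1+\dots+\alpha_q=\sigma_m^2=\sigma_m|\Theta^0|$, while
$H^q(\PP^n,K_{\PP^n}\otimes E)\ne0$. So for $r=\binom nm$ the factor cannot be
replaced by a number smaller than $\sigma_m$. We have
$$
\frac{n\log4r}{\sigma_m^2}\le2\log\frac{4en}{m}\quad\text{in general,}
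\qquad
\frac{n\log4r}{\sigma_m^2}<4\quad\text{for } n=2m .
$$

For $r=1$ let $X$ be a product of $n=2q$ elliptic curves with a flat metric. Let
$E$ be the exterior product of trivial bundles on $q$ of the factors and line
bundles of curvature $2\omega$ on the others. Then $H^q(X,K_X\otimes E)\ne0$. With
$\alpha=\omega$ we have $|\Theta^0|=\sqrt n$, so the factor cannot be smaller than
$\sqrt n/2$.

Under the stronger hypothesis of Corollary \ref{pinched} we have no matching
examples of subexponential rank. For instance, the bounds of Corollary
\ref{threshold} place $t(n,n^2)$ only between a constant and $O(\sqrt{n\log n})$.
\end{remark}

\section{Application to vector bundles on Fano manifolds}

On a Fano manifold the anticanonical bundle supplies a twist. Combining this with
Serre duality, we can remove the scalar part of the curvature from the statement.

Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$. Suppose that
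$K_X^{-1}$ has a Hermitian metric with curvature at least $\rho\,\omega$, where
$\rho>0$. For a Hermitian holomorphic bundle $E$ on $X$ put
$$
\sigma(E)=\min_{c\in\mathbb R}\ \max_{x\in X}\
|\Theta_E-c\,\omega\otimes\id|_x .
$$

\begin{theorem}\label{fano}
Let $E$ have rank $r$, and suppose that $H^q(X,E)\ne0$ for some $0<q<n$. Then
$$
\sigma(E)^2\,\log4r\ \ge\ \frac{\rho^2q^2(n-q)^2}{n^3}.
$$
\end{theorem}

\begin{proof}
Let $c$ realize the minimum, and put $\nu=\sigma(E)\sqrt{n\log4r}$. Apply Theorem
\ref{main} with $p=n$ to $K_X^{-1}\otimes E$, taking for $\alpha$ the sum of
$c\,\omega$ and the curvature form of $K_X^{-1}$. Since $H^q(X,E)\ne0$, we get
$q(\rho+c)\le\nu$.

By Serre duality, $H^{n-q}(X,K_X\otimes E^*)\ne0$. Applying Theorem \ref{main} to
$E^*$ with $\alpha=-c\,\omega$, we get $-(n-q)c\le\nu$. Hence
$$
\rho\le\frac{\nu}{q}+\frac{\nu}{n-q}=\frac{n\nu}{q(n-q)},
$$
and squaring gives the assertion.
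\end{proof}

Now let $X=\PP^n$ with the form $\omega$ of Example \ref{proj}, so that
$\rho=n+1$. Put $H^q_*(E)=\bigoplus_{k\in\ZZ}H^q(\PP^n,E(k))$. Twisting by
$\cO(k)$ does not change $\sigma(E)$, so Theorem \ref{fano} applies as soon as
$H^q_*(E)\ne0$.

In the graded case, the problem of Horrocks \cite[Problem 24]{Ha} asks whether a
bundle on $\PP^n$ whose only nonzero intermediate cohomology module is $H^q_*$
must have rank at least $\binom nq$, the rank of $\Omega^q$. The corresponding
bound for the sum of all Betti numbers was proved by Walker \cite{Wa} in
characteristic different from $2$, but it does not bound the rank of a single
syzygy bundle. We obtain an exponential bound for a single bundle when its
curvature is at most a constant multiple of the value $\sigma_q$ that
\eqref{sigmap} gives for $\Omega^q$. Nothing is assumed about the other cohomology
modules.

\begin{corollary}\label{horrocks}
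Let $E$ be a Hermitian holomorphic bundle of rank $r$ on $\PP^n$ with
$H^q_*(E)\ne0$, where $0<q<n$.
\begin{itemize}
\item[1)] If $\sigma(E)\le C\sigma_q$ with $C>0$, then
$\displaystyle r\ge\frac14\exp\frac{q(n-q)}{C^2n}$.
\item[2)] If $(c-\kappa)\omega\le\Theta_E\le(c+\kappa)\omega$, then
$\displaystyle\frac{q(n-q)}{n}\le\kappa\sqrt{n\log4r}$.
\end{itemize}
\end{corollary}

\begin{proof}
Apply Theorem \ref{fano} with $\rho=n+1$ to a twist of $E$. For 1) substitute
$\sigma(E)^2\le C^2q(n-q)(n+1)/n$. For 2) substitute
$\sigma(E)^2\le n(n+1)\kappa^2$, which holds by Lemma \ref{griff}.
\end{proof}

Thus, if $\kappa$ is bounded and the rank is polynomial in $n$, all cohomology of
$E$ lies within $O(\sqrt{n\log n})$ of the degrees $0$ and $n$.

\begin{example}
The hypothesis on the curvature cannot simply be dropped from Corollary
\ref{horrocks}. Let $1\le q\le n-2$. The bundle $\Omega^q(q+1)$ is globally
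generated, so $\binom nq-n$ general sections of it are linearly independent at
every point. The quotient $E$ by these sections has rank $n$, and
$H^q_*(E)\cong H^q_*(\Omega^q(q+1))\ne0$. By part 2), if any Hermitian metric on
this bundle satisfies $(c-\kappa)\omega\le\Theta_E\le(c+\kappa)\omega$, then
$$
\kappa\ge\frac{q(n-q)}{n\sqrt{n\log4n}} .
$$
For $q$ near $n/2$ this tends to infinity with $n$, whereas $\Omega^q$ itself has
a metric with $\kappa=\frac12$.
\end{example}

\begin{thebibliography}{ACKK}

\bibitem[ACKK]{ACKK} E.~R.~Anschuetz, C.-F.~Chen, B.~T.~Kiani, R.~King,
{\it Strongly interacting fermions are non-trivial yet non-glassy},
arXiv:2408.15699.

\bibitem[Br]{Br} S.~Bravyi,
{\it Lagrangian representation for fermionic linear optics},
Quantum Inf. Comput. {\bf 5} (2005), 216--238.

\bibitem[Ch]{Ch} M.~R.~Christiansen,
{\it Hilbert--Schmidt estimates for fermionic 2-body operators},
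arXiv:2305.00834.

\bibitem[De]{De} J.-P.~Demailly,
{\it Complex analytic and differential geometry}, Institut Fourier, Grenoble, 2012.

\bibitem[DS]{DS} J.-P.~Demailly, H.~Skoda,
{\it Relations entre les notions de positivit\'e de P.~A.~Griffiths et de
S.~Nakano pour les fibr\'es vectoriels}, Lecture Notes in Math. {\bf 822},
Springer, 1980, 304--309.

\bibitem[FT]{FT} J.~Friedman, J.-P.~Tillich,
{\it Generalized Alon--Boppana theorems and error-correcting codes},
SIAM J. Discrete Math. {\bf 19} (2005), 700--718.

\bibitem[Gr]{Gr} P.~A.~Griffiths,
{\it Hermitian differential geometry, Chern classes, and positive vector bundles},
in: Global Analysis, Univ. Tokyo Press, 1969, 185--251.

\bibitem[Ha]{Ha} R.~Hartshorne,
{\it Algebraic vector bundles on projective spaces: a problem list},
Topology {\bf 18} (1979), 117--128.

\bibitem[HO]{HO} M.~B.~Hastings, R.~O'Donnell,
{\it Optimizing strongly interacting fermionic Hamiltonians}, arXiv:2110.10701.

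\bibitem[Li]{Li} W.~Linz,
{\it $L$-systems and the Lov\'asz number}, arXiv:2402.05818.

\bibitem[LP]{LP} J.~Le Potier,
{\it Annulation de la cohomologie \`a valeurs dans un fibr\'e vectoriel holomorphe
positif de rang quelconque}, Math. Ann. {\bf 218} (1975), 35--53.

\bibitem[PW]{PW} P.~Petersen, M.~Wink,
{\it Vanishing and estimation results for Hodge numbers},
J. Reine Angew. Math. {\bf 780} (2021), 197--219.

\bibitem[Vi]{Vi} F.~L.~A.~Visconti,
{\it Hilbert--Schmidt norm estimates for fermionic reduced density matrices},
arXiv:2504.03488.

\bibitem[Wa]{Wa} M.~E.~Walker,
{\it Total Betti numbers of modules of finite projective dimension},
Ann. of Math. (2) {\bf 186} (2017), 641--646.

\end{thebibliography}

\end{document}
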